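\documentclass[12pt]{amsart}
\usepackage{amssymb,latexsym}
\newtheorem{Theo}{Theorem}
\newtheorem{Lem}[Theo]{Lemma}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\begin{document}
\baselineskip=17pt
\title[Sumsets without squarefree integers]{A short proof of the structure theorem for sumsets without squarefree integers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
Schlage-Puchta determined the sets $A$ of density greater than
$\frac14-\frac{2}{\pi^2}$ for which no element of $A+A$ is squarefree.
We give a short, self-contained proof of his theorem. The case analysis
modulo $36$ is replaced by one lemma about two residue classes modulo $4$.
\end{abstract}
\maketitle

\section{Introduction and results}

Consider a set $A$ of $\delta x$ positive integers not exceeding $x$, where
$x$ is large. Erd\H os and Freud conjectured that for $\delta>1/4$ some sum of
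distinct elements of $A$ is squarefree. Erd\H os and Freiman \cite{EF} proved
this, and Nathanson and S\'ark\"ozy \cite{NS} did so with a bounded number of
summands. For two summands, Filaseta \cite{Fil} found that the only
obstructions with $\delta>1-\frac{8}{\pi^2}+\epsilon$ are $A\subseteq4\N$ and
$A\subseteq4\N+2$. (By $4\N+2$ we mean all positive integers congruent to $2$
modulo $4$.) Schoen reached $\delta\geq0.1$, where $A\subseteq9\N$ has to be
added to the list; see the account in \cite{SP}. Schlage-Puchta \cite{SP} then
located the next two thresholds. Our purpose is to give a simpler proof of his
result, which reads as follows.

\begin{Theo}[Schlage-Puchta]\label{main}
Put $\delta_0=\frac14-\frac{2}{\pi^2}$ and $\delta_1=\frac1{18}$, and fix
$\epsilon>0$. In {\rm(i)} and {\rm(ii)}, let $x>x_0(\epsilon)$, let
$A\subseteq[1,x]\cap\N$, and suppose that no element of $A+A$ is squarefree.
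\begin{enumerate}
\item[(i)] If $|A|>(\delta_1+\epsilon)x$, then one of $4\N$, $9\N$, $4\N+2$
contains $A$.
\item[(ii)] If $|A|>(\delta_0+\epsilon)x$ and none of these three sets contains
$A$, then $A\subseteq2\N$, and for some $a\in\{1,\ldots,8\}$ every $n\in A$
satisfies
\begin{align*}
n\equiv2\pmod4&\iff n\equiv a\pmod9,\\
n\equiv0\pmod4&\iff n\equiv-a\pmod9.
\end{align*}
\item[(iii)] Some set $A\subseteq\N$ of density greater than
$\delta_0-\epsilon$ has the following properties: no element of $A+A$ is
squarefree, $\N\setminus(A+A+A)$ is finite, and the non-squarefree integers
outside $A+A$ have density at most $\epsilon$.
\end{enumerate}
\end{Theo}

The difficulty lies in (ii). The proof in \cite{SP} distinguishes whether $A$
is dense in none, one, two, or more of the residue classes modulo $36$. It
settles these cases by inspecting residues and by evaluating Euler products
numerically. We split $A$ modulo $4$ instead. If $X$ and $Y$ are the largest
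and second largest parts, then $|A|\leq|X|+3|Y|$, and this trivial estimate
turns out to give the sharp constant $\delta_0$. Indeed, Lemma~\ref{key} shows
that if $Y$ is nonempty, $X+Y$ avoids $4\N$, and
$|X|+3|Y|>(\delta_0+\epsilon)x$, then $X$ and $Y$ each lie in a single class
modulo $9$. The structure of $A$ follows from that lemma in a few lines. The
only numerical input is $0.9<9/\pi^2<0.925$.

Several tools are taken from \cite{SP}: sifting by two elements of $A$ at once,
Lemma~\ref{bounds}(b), and the choice of the least prime $p$ for which a set
meets two classes modulo $p^2$ (see Lemmas 3 and 6 of the arXiv version). The
construction for (iii) also comes from there. What is new is the reduction to
two classes modulo $4$, and the use of the least prime on these whole classes,
with $p=3$ allowed. Lemma~\ref{sieve} is a form of the classical count of pairs
of squarefree numbers, for which see Mirsky \cite{Mir}. We prove all of these
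tools below.

\section{Proof of parts (i) and (ii)}

A set with the structure described in (ii) lies in two classes modulo $36$, so
it has at most $x/18+2$ elements. Since $\delta_1>\delta_0$, part (i) follows
from part (ii).

Throughout this section $x$ is large in terms of $\epsilon$, and
$A\subseteq[1,x]\cap\N$ is such that no element of $A+A$ is squarefree. The
letter $p$ denotes a prime, and $o(1)$ tends to $0$ as $x\to\infty$, uniformly
in all other data. For $i\in\Z/4\Z$ and $a\in\Z/9\Z$ put
\[
A_i=\{n\in A:n\equiv i\bmod 4\},\qquad
A_{i,a}=\{n\in A_i:n\equiv a\bmod 9\}.
\]
The \emph{weight} of a set $S$ is $w(S)=36|S|/x$, so that
$w(A_{i,a})\leq1+o(1)$. We call $A_{i,a}$ \emph{heavy} if its weight exceeds
$0.1$. Finally, put
\[
c=\prod_{p\geq5}\Big(1-\frac1{p^2}\Big)=\frac9{\pi^2}>0.9,
\qquad W=36\delta_0=9-8c>1.6.
\]

\begin{Lem}\label{sieve}
Let $q\in\{4,36\}$ and $c_q=\prod_{p\nmid q}(1-p^{-2})$. Let $S$ be the set of
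elements of $A$ in a class $s$ modulo $q$. Let $b,b'\in A$, possibly equal, be
such that $p^2\nmid s+b$ and $p^2\nmid s+b'$ for all $p\mid q$. Then
\[
\frac{q|S|}{x}\leq1-2c_q+c_q
\prod_{\substack{p\nmid q\\ p^2\nmid b-b'}}\Big(1-\frac1{p^2-1}\Big)+o(1).
\]
\end{Lem}

\begin{proof}
Fix an integer $z$, and call a number \emph{free} if it is not divisible by any
$p^2$ with $p\leq z$, $p\nmid q$. Let $n$ run through the class $s$ modulo $q$.
By the Chinese remainder theorem, the proportion of $n$ for which $n+b$ is free
is $\prod_{p\leq z,\,p\nmid q}(1-p^{-2})$, and the same holds for $n+b'$. To get
the proportion for which both are free, we replace each factor with
$p^2\nmid b-b'$ by
\[
1-\frac2{p^2}=\Big(1-\frac1{p^2}\Big)\Big(1-\frac1{p^2-1}\Big).
\]
By inclusion and exclusion, the proportion of $n\leq x$ for which neither is
free equals the asserted main term, up to $O(1/z)$ from completing the products
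and $O_z(1/x)$ from an incomplete period.

If $n\in S$, then neither $n+b$ nor $n+b'$ is squarefree. So either $n$ has
just been counted, or one of these two sums is divisible by some $p^2$ with
$p>z$. As the sums lie in $[1,2x]$, the latter happens for at most
$2\sum_{p>z}2x/p^2\leq4x/z$ values of $n$. All errors are uniform in $b$ and
$b'$, and we let $z$ tend to infinity sufficiently slowly with $x$.
\end{proof}

We use three special cases.

\begin{Lem}\label{bounds}
Let $b,b'\in A\setminus A_{-i}$, possibly equal.
\begin{enumerate}
\item[(a)] We have $w(A_i)\leq W+o(1)$. If $p$ is odd and $p^2\nmid b-b'$, then
$w(A_i)\leq W-\frac{8c}{p^2-1}+o(1)$.
\item[(b)] If $A_{i,a}$ is heavy, then $b\equiv-a\pmod9$.
\item[(c)] If $p^2\nmid b-b'$ for all $p\geq5$, then $w(A_{i,a})<0.01$ whenever
$a\not\equiv-b,-b'\pmod9$.
\end{enumerate}
\end{Lem}

\begin{proof}
For (a), take $q=4$ in Lemma~\ref{sieve}, note that $9c_4=8c$, and keep no
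factor or one factor of the product. For the other parts take $q=36$. If
$b\not\equiv-a\pmod9$, the choice $b'=b$ gives $w(A_{i,a})\leq1-c+o(1)<0.1$,
which proves (b). In (c) the product runs over all $p\geq5$ and is at most $c$,
so $w(A_{i,a})\leq(1-c)^2+o(1)<0.01$.
\end{proof}

The next lemma is the main step. Note that it allows $i=j$ when $i$ is odd.

\begin{Lem}\label{key}
Suppose that $i+j\neq0$ in $\Z/4\Z$, that $0<w(A_j)\leq w(A_i)$, and that
\begin{equation}\label{large}
w(A_i)+3w(A_j)>W+\epsilon.
\end{equation}
Then there is an $a$ such that all elements of $A\setminus A_{-j}$ are congruent
to $a$ modulo $9$, and all elements of $A\setminus A_{-i}$ are congruent to $-a$
modulo $9$.
\end{Lem}

\begin{proof}
The hypotheses give $A_i\subseteq A\setminus A_{-j}$,
$A_j\subseteq A\setminus A_{-i}$, and $w(A_i)>W/4>0.4$. It suffices to find an
$a$ for which $A_{j,-a}$ is heavy. Lemma~\ref{bounds}(b) then gives the first
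assertion. In particular $A_{i,a}=A_i$ is heavy, and
Lemma~\ref{bounds}(b) gives the second.

By \eqref{large} and Lemma~\ref{bounds}(a) we have $w(A_j)>\epsilon/4$, so $A_j$
has more than one element. Let $p$ be the least odd prime such that $A_j$ meets
two classes modulo $p^2$. Taking $b,b'\in A_j$ from two such classes, we obtain
from \eqref{large} and Lemma~\ref{bounds}(a) the stronger bound
\begin{equation}\label{lower}
w(A_j)>\frac{2.4}{p^2-1}+\frac\epsilon4.
\end{equation}

If $p=3$, then $w(A_j)>0.3$. Since $|A_i|>x/90$, there are $b,b'\in A_i$ with
$0<b-b'<100$. This difference is a multiple of $4$, so it is not divisible by
the square of any prime greater than $3$. By Lemma~\ref{bounds}(c), seven of the
nine sets $A_{j,a}$ have weight below $0.01$. The other two have total weight
above $0.23$, so one of them is heavy.

If $p=5$, then $A_j$ lies in one class modulo $9$, and it is heavy by
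\eqref{lower}.

It remains to rule out $p\geq7$. In that case let $m\geq5$ be the product of the
primes in $[5,p)$. One of $m\pm2$ is coprime to $6m$ and greater than $1$.
Hence $p\leq m+2\leq7m/5$, and so $p^2<2m^2$. But $A_j$ lies in one class modulo
$36m^2$, whence $w(A_j)\leq1/m^2+36/x<2/p^2+36/x$. This contradicts
\eqref{lower}.
\end{proof}

\begin{proof}[Proof of part {\rm(ii)}]
We have $w(A)>W+\epsilon$, and none of $4\N$, $9\N$, $4\N+2$ contains $A$. Let
$A_i$ be a largest set among $A_0,\ldots,A_3$.

We first show that $i$ is even. If $k$ is odd and $4w(A_k)>W+\epsilon$, then
Lemma~\ref{key} applies to the pair $(k,k)$. It shows that every
$n\in A\setminus A_{-k}$ satisfies $n\equiv a\equiv-n\pmod9$, so that
\begin{equation}\label{odd}
A\setminus A_{-k}\subseteq9\N.
\end{equation}
Suppose that $i$ is odd. By \eqref{odd} with $k=i$, the sets $A_i$, $A_0$, $A_2$
lie in $9\N$. Hence $A_{-i}$ contains an element $b$ not divisible by $9$. By
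Lemma~\ref{bounds}(b), neither $A_0=A_{0,0}$ nor $A_2=A_{2,0}$ is heavy. Since
$A_i=A_{i,0}$ and $1.2<3W/4$, we get
\[
w(A_{-i})>W+\epsilon-1.2-o(1)>\frac{W+\epsilon}4.
\]
Now \eqref{odd} with $k=-i$ gives $9\mid b$, a contradiction.

Thus $i$ is even, that is, $i=-i$. Let $A_j$ be a largest of the other three
sets. It is nonempty because $A\neq A_i$, and $w(A_i)+3w(A_j)\geq w(A)$. By
Lemma~\ref{key}, the elements of $A$ outside $A_{-j}$ are congruent to some $a$
modulo $9$, and those outside $A_i$ are congruent to $-a$. Every element lies
outside at least one of these two disjoint sets, and $A\not\subseteq9\N$, so
$a\not\equiv0\pmod9$. Then $a\not\equiv-a\pmod9$, so no element lies outside
both, and $A=A_i\cup A_{-j}$. As $A_j$ is nonempty and $j\neq i$, this forces
$j=-j$. Therefore $\{i,j\}=\{0,2\}$ and $A=A_{i,a}\cup A_{j,-a}$. After changing
the sign of $a$ if $i=0$, this is the structure claimed in (ii).
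\end{proof}

\section{Proof of part (iii)}

We use the set from \cite{SP}. For $z\geq5$ put
\[
q=\prod_{3\leq p\leq z}p^2,\qquad
A=q\N\cup\bigcup_{3\leq p\leq z}4p^2\N.
\]
This set is periodic, and its density is at least
$\frac14\big(1-\prod_{3\leq p\leq z}(1-p^{-2})\big)$, which tends to
$\frac14(1-8/\pi^2)=\delta_0$ as $z\to\infty$. Any two of the moduli $q$ and
$4p^2$, equal or not, are divisible by a common prime square. Hence no element
of $A+A$ is squarefree.

Recall that $u\N+v\N$ contains all large multiples of $\gcd(u,v)$. The pairs
$(36,100)$ and $(4p^2,q)$ show that $A+A$ contains all large multiples of $p^2$
for every $p\leq z$, including $p=2$. The non-squarefree integers outside $A+A$
therefore have density at most $\sum_{p>z}p^{-2}$, which tends to $0$. Finally,
$A+A$ contains all large multiples of $4$, while $q\N$ meets every class modulo
$4$, so $A+A+A$ contains all large integers. Taking $z$ large in terms of
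$\epsilon$ completes the proof of Theorem~\ref{main}.

\end{document}
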